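\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isotropic 3D Spin-Orbit Coupling at Finite Laser Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four atomic levels coupled in a tetrahedral Raman configuration acquire Weyl spin-orbit coupling, with its degenerate sphere of minima, in the limit of infinite laser power. We prove that this limit is unnecessary if the same couplings are modulated in time. At one fixed, finite amplitude, the Weyl propagator is reproduced on a whole momentum ball with an error that tends to zero as the evolution time grows. A single aperiodic waveform follows the Weyl evolution indefinitely, with no accumulating error, on the degenerate sphere and on nearly all other spheres in the ball. Every spin-orbit strength below the infinite-power value is attainable, and no periodic waveform makes the sphere exactly degenerate.
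\end{abstract}

\maketitle

Laser dressing has given ultracold atoms spin-orbit coupling in one~\cite{Lin}, two~\cite{Huang,Wu} and three~\cite{WangExp} dimensions. The most symmetric case is the Weyl coupling $v\sig\cdot\pp$. Its lower band is minimal on the entire sphere $|\pp|=mv$, and this degeneracy lets an arbitrarily weak attraction bind two fermions~\cite{Shenoy,AJGS}. Anderson, Juzeli\={u}nas, Galitski and Spielman showed that Weyl coupling emerges from four levels with tetrahedral Raman couplings when the coupling strength $\Omega$ tends to infinity~\cite{AJGS}.

At finite $\Omega$ the discrete beam directions break the degeneracy. In two dimensions, a ring of $N$ levels reduces this effect to order $\Omega^{2-N}$, and it has been argued that the ideal Hamiltonian always requires infinite intensity~\cite{Campbell}. Other proposals rely on other limits. Pulsed magnetic gradients~\cite{ASJ,Xu} require a vanishing pulse period, and Raman lattices~\cite{WangTh,LinZhang} have the Weyl form only close to a band crossing. At fixed drive strength, all of these depart steadily from the ideal evolution.

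In this Letter, we remove the infinite-power limit from the scheme of Ref.~\cite{AJGS}, using the same four levels and six Raman transitions. The static scheme needs $\Omega\propto T/\eps$ to keep an accuracy $\eps$ for a time $T$. We show that, for long times, a modulated scheme needs an amplitude independent of both $T$ and $\eps$.

We set $\hbar=1$ and attach to the levels $\ket{j}$ four momenta $\KK_j$ of length $\kappa$ that form a regular tetrahedron. After a state-dependent boost, the Hamiltonian is
\begin{equation}
H=\sum_{j=1}^4\frac{(\pp-\KK_j)^2}{2m}\ket{j}\bra{j}+M(t).
\end{equation}
The traceless Hermitian matrix $M(t)$ contains the six Raman couplings and the detunings. We call a piecewise continuous $M(t)$ a \emph{waveform}, and $\sup_t\|M(t)\|$ its \emph{amplitude}.

It is convenient to identify the levels with the Bell states of two pseudospins $\sig$ and $\bm\tau$. Up to a constant,
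\begin{equation}
H=\frac{\pp^2}{2m}+\sqrt3\,v_0\!\!\sum_{a=x,y,z}\!\! p_a\sigma_a\tau_a+M(t),
\quad v_0=\frac{\kappa}{3m}.
\label{eq:H}
\end{equation}
The symmetric coupling of Ref.~\cite{AJGS} is $M=-\Omega\beta$, with $\beta=(\tau_x+\tau_y+\tau_z)/\sqrt3$. It has six equal amplitudes and flux $\pi/2$ through each face. As $\Omega\to\infty$, only the part $\beta/\sqrt3$ of each $\tau_a$ survives. Apart from the splitting between the doublets $\beta=\pm1$, the result is
\begin{equation}
H_W=\frac{\pp^2}{2m}+v\,\beta\,\sig\cdot\pp
\label{eq:HW}
\end{equation}
with $v=v_0$. On the doublet $\beta=1$, this is the Weyl Hamiltonian. At finite $\Omega$, second-order perturbation theory shifts the lowest band by
\begin{equation}
\delta E=-\frac{v_0^2}{\Omega}\left(\pp^2+3\sqrt3\,\frac{p_xp_yp_z}{|\pp|}\right),
\label{eq:warp}
\end{equation}
which replaces the sphere by four minima.

We now state our results. Let $\mathcal U(\pp,t)$ be the propagator of Eq.~(\ref{eq:H}). Fix a strength $0<v<v_0$ and a momentum cutoff $P\ge mv$.

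\emph{Result 1.} There is an amplitude $\Omega=Cv_0P$, with $C$ depending only on $v/v_0$, such that for every sufficiently large $T$ some waveform of amplitude at most $\Omega$ gives
\begin{equation}
\sup_{|\pp|\le P}\left\|\mathcal U(\pp,T)-e^{-iTH_W(\pp)}\right\|\le\frac{1}{v_0PT}.
\label{eq:R1}
\end{equation}

This bound includes the Dirac point. It controls the phases, the spin texture and the leakage between doublets together, but only at the final time. The second result follows the atom throughout its evolution.

\emph{Result 2.} Choose a tolerance $\eta>0$ and a time resolution $0<t_0\le1/(v_0P)$. There is a single waveform of finite amplitude on $0\le t<\infty$ such that
\begin{equation}
\left\|\mathcal U(\pp,t)-e^{-itH_W(\pp)}\right\|\le\eta
\label{eq:R2}
\end{equation}
for all $|\pp|\in R$ and all sampling times $t$. The closed set $R\subset[0,P]$ contains $mv$ and has measure at least $(1-\eta)P$. The sampling times are the endpoints of nonoverlapping intervals of length $t_0$, which cover at least a fraction $1-\eta$ of every interval $[0,t]$.

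Since Eq.~(\ref{eq:R2}) holds at arbitrarily late times, no energy shift like Eq.~(\ref{eq:warp}) remains, however small. In this sense the dispersion is exactly that of $H_W$, and the sphere $|\pp|=mv$ is exactly round and exactly degenerate. The third result shows what cannot be improved.

\emph{Result 3.} (a) No static or periodic waveform has a quasienergy that is constant on a sphere $|\pp|=r>0$. (b) For $v>v_0$, the error in Eq.~(\ref{eq:R1}) cannot tend to zero as $T\to\infty$, whatever the amplitude.

We outline the construction here and give complete proofs in the Supplemental Materials. A waveform acts on all momenta at once, so this is a problem of ensemble control~\cite{LiKhaneja,BCR,Leghtas,Robin}. That theory shows how to approximate parameter-dependent gates when the time allowed may grow with the accuracy. Here there is no such freedom. The kinetic energy cannot be switched off, so a time $T$ of Weyl evolution must be produced in laboratory time $T$. An overhead factor that grew with the accuracy, even logarithmically, would send $v$ to zero.

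Quantum signal processing avoids such factors, given exact oracles and gates~\cite{LowChuang,Low}. In Eq.~(\ref{eq:H}), however, every pulse is itself distorted by the three-dimensional Doppler shift. Floquet constructions of target Hamiltonians~\cite{Onorati} and hierarchical drives~\cite{Agarwal,Mori} are also related, but we know of none that gives Eq.~(\ref{eq:R1}) or (\ref{eq:R2}) at fixed amplitude.

Our starting point is that the error of a repeated waveform has a simple form. If its propagator $U$ is close to an ideal propagator $U_0$ with separated eigenvalues, then
\begin{equation}
e^{iLD}\,e^{iG}\,U^L\,e^{-iG}=U_0^L
\label{eq:fix}
\end{equation}
exactly, with small matrices $G(\pp)$ and $D(\pp)$ that do not depend on $L$. Correction bursts at the two ends of a long run therefore remove all of its error. Conjugating at the two ends is known in numerical analysis as processing~\cite{Blanes}.

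For Result 1, we show that the large phase $e^{iLD}$ costs a time proportional to $LD$, with a coefficient independent of the accuracy, plus a lower-order term. Equation~(\ref{eq:fix}) is singular at the Dirac point, so we first cancel the error there to high order in $\pp$.

For Result 2, we correct before $LD$ becomes large and treat the corrected run as a new block. Iterating gives a hierarchy of ever rarer bursts that occupy a small total fraction of the time. Each level resonates with the splitting $2v|\pp|$ on thin shells. We exclude these shells, as in Kolmogorov-Arnold-Moser theory~\cite{Dinaburg}, and choose the block lengths so that they never contain the degenerate sphere.

Within the four-level model, the waveforms require only amplitude, phase and frequency modulation of the beams of Ref.~\cite{AJGS}. Our constants are far from optimal, however, and the proofs establish existence rather than a laboratory prescription. The results concern a single atom without spontaneous emission. The bursts populate both doublets, so collisions need a separate analysis.

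In conclusion, finite laser power does not limit the accuracy of synthetic Weyl coupling. Four levels reproduce the isotropic evolution at any strength below $\kappa/3m$, and this threshold is sharp. It remains open whether the endpoint $v=v_0$ can be reached, and whether Eq.~(\ref{eq:R2}) can hold on the whole ball.

\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Huang} L. Huang \emph{et al.}, Nat. Phys. \textbf{12}, 540 (2016).
\bibitem{Wu} Z. Wu \emph{et al.}, Science \textbf{354}, 83 (2016).
\bibitem{WangExp} Z.-Y. Wang \emph{et al.}, Science \textbf{372}, 271 (2021).
\bibitem{Shenoy} J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B \textbf{83}, 094515 (2011).
\bibitem{AJGS} B. M. Anderson, G. Juzeli\={u}nas, V. M. Galitski, and I. B. Spielman, Phys. Rev. Lett. \textbf{108}, 235301 (2012).
\bibitem{Campbell} D. L. Campbell, G. Juzeli\={u}nas, and I. B. Spielman, Phys. Rev. A \textbf{84}, 025602 (2011).
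\bibitem{ASJ} B. M. Anderson, I. B. Spielman, and G. Juzeli\={u}nas, Phys. Rev. Lett. \textbf{111}, 125301 (2013).
\bibitem{Xu} Z.-F. Xu, L. You, and M. Ueda, Phys. Rev. A \textbf{87}, 063634 (2013).
\bibitem{WangTh} B.-Z. Wang \emph{et al.}, arXiv:1706.08961.
\bibitem{LinZhang} X.-D. Lin, J. Zhang, and L. Zhang, arXiv:2602.11935.
\bibitem{LiKhaneja} J.-S. Li and N. Khaneja, Phys. Rev. A \textbf{73}, 030302(R) (2006).
\bibitem{BCR} K. Beauchard, J.-M. Coron, and P. Rouchon, arXiv:0903.2720.
\bibitem{Leghtas} Z. Leghtas, A. Sarlette, and P. Rouchon, arXiv:1012.5429.
\bibitem{Robin} R. Robin, N. Augier, U. Boscain, and M. Sigalotti, arXiv:2003.05831.
\bibitem{LowChuang} G. H. Low and I. L. Chuang, Phys. Rev. Lett. \textbf{118}, 010501 (2017).
\bibitem{Low} G. H. Low, arXiv:2610.01125.
\bibitem{Onorati} E. Onorati, H. Apel, M. M. Wolf, and T. Cubitt, arXiv:2610.01878.
\bibitem{Agarwal} K. Agarwal and I. Martin, arXiv:1905.06389.
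\bibitem{Mori} T. Mori, H. Zhao, F. Mintert, J. Knolle, and R. Moessner, arXiv:2101.07065.
\bibitem{Blanes} S. Blanes, F. Casas, and J. Ros, SIAM J. Sci. Comput. \textbf{21}, 711 (1999).
\bibitem{Dinaburg} E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. \textbf{9}, 279 (1975).
\bibitem{Kolmogorov} A. N. Kolmogorov, Uchen. Zap. Moskov. Gos. Univ. Mat. \textbf{30}, 3 (1939).
\bibitem{Conolly} S. Conolly, G. Glover, D. Nishimura, and A. Macovski, Magn. Reson. Med. \textbf{18}, 28 (1991).
\bibitem{DK} Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. \textbf{16}, 39 (1969); F. T. Hioe and C. E. Carroll, Phys. Rev. A \textbf{32}, 1541 (1985).
\bibitem{Pauly} J. Pauly, D. Nishimura, and A. Macovski, J. Magn. Reson. \textbf{81}, 43 (1989).
\bibitem{Brown} K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A \textbf{70}, 052318 (2004).
\bibitem{Krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974).
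\bibitem{Thomas} L. E. Thomas, Commun. Math. Phys. \textbf{33}, 335 (1973).
\end{thebibliography}

\clearpage

\section{Supplemental Materials: Correction Bursts}

\subsection{Conventions}

We use units with $P=\sqrt3v_0=1$ and drop the common factor $e^{-it\pp^2/2m}$. The propagator $U(\pp)$ of a waveform is then generated by
\begin{equation}
h=\sum_j\pp\cdot\uu_j\ket{j}\bra{j}+M(t).
\end{equation}
The $\uu_j$ are the four vectors $(\pm1,\pm1,\pm1)$ with an odd number of minus signs, so $\sum_j\uu_j=0$ and $\sum_j\uu_j\uu_j^T=4$. We call the first term of $h$ the drift. The target after a time $T$ is $V_{vT}$, where
\begin{equation}
V_\ell(\pp)=e^{-i\ell\beta\sig\cdot\pp}.
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line. Accuracies obey $\eps\le1/3$. For real $\pp$ all propagators are unitary, so the errors of consecutive waveforms add.

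For $\Lambda\ge1$, let $\GG(\Lambda)$ be the set of smooth functions on $\mathbb R^3$ that vanish for $|\pp|\ge3$ and obey
\begin{equation}
\|\partial_a^nF\|\le\Lambda^n\,n!^2\qquad(a=x,y,z;\ n\ge0).
\end{equation}
We write $F\in A\GG(\Lambda)$ if $F/A\in\GG(\Lambda)$. By the Leibniz rule, $\GG(\Lambda)\GG(\Lambda')\subset\GG(\Lambda+\Lambda')$. We use three standard facts.

(F1) The propagator of a waveform of duration $T$ is entire in $\pp$ and has determinant one. For real $\pp_0$ and complex $\pp$ with $|\pp-\pp_0|\le1/T$, the Dyson series gives $\|U(\pp)-U(\pp_0)\|\le CT|\pp-\pp_0|$.

(F2) Let $N$ be a real set in $|\pp|\le2$, and let $\rho\le1$. There is a cutoff $\chi\in\GG(C/\rho)$, with $0\le\chi\le1$, that equals one on $N$ and vanishes beyond a distance $\rho/2$ from $N$. It is the convolution of an indicator function with a rescaled bump function. If $F$ is analytic with $\|F\|\le A$ in the complex $\rho$-neighborhood of $N$, Cauchy's estimates give $\chi F\in A\GG(C/\rho)$.

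(F3) If $F\in C\GG(\Lambda)$ and $\sup\|F\|\le\eps$, then $F\in C'\sqrt\eps\,\GG(4\Lambda)$. This follows from $(2n)!\le4^nn!^2$ and Kolmogorov's inequality on the line~\cite{Kolmogorov}, $\|f^{(n)}\|_\infty^2\le4\|f\|_\infty\|f^{(2n)}\|_\infty$.

All waveforms constructed in this section have amplitude below an absolute constant $\Omega_1$.

\subsection{State-Dependent Displacements}

A \emph{shift} is a gate $\sum_je^{-i\pp\cdot\xx_j}\ket{j}\bra{j}$ with $\sum_j\xx_j=0$.

\emph{Lemma 1.} Any shift can be realized within $\eps$ on $|\pp|\le3$, in any prescribed time exceeding $C[\max_j|\xx_j|+\ln^2(1/\eps)]$.

\emph{Proof.} We use pairs of adiabatic pulses whose phases cancel~\cite{Conolly}. Let $X$ and $Z$ be Pauli matrices on the levels $j,k$, and apply
\begin{equation}
M=5\left[\operatorname{sech}(t/w)X+\tanh(t/w)Z\right].
\end{equation}
The Doppler detuning $\Delta=\pp\cdot(\uu_j-\uu_k)$ obeys $|\Delta|<9$. The Demkov-Kunike solution~\cite{DK} gives the probability of no transfer between $t=\pm\infty$ as
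\begin{equation}
\frac{1+\cosh\pi w\Delta}{\cosh10\pi w+\cosh\pi w\Delta}\le4e^{-\pi w}.
\end{equation}
Take $w=\ln(1/\eps)$ and keep only $|t|\le2w^2$. The discarded coupling has integral $O(\eps)$. Up to an error $O(\eps)$ and a common phase linear in $\pp$, the pulse therefore acts on the pair as an antidiagonal matrix $J(\pp)\in SU(2)$. The other two levels fly freely.

Every such matrix obeys $J\,\mathrm{diag}(a,b)\,J=-\mathrm{diag}(b,a)$. For a permutation $g$ of the levels, nest at most three pulse pairs around a free flight of duration $s_g$. Up to constant signs and an error $O(\eps)$, this produces a shift. It displaces level $j$ by $s_g\uu_{g(j)}$ plus an offset of size $O(w^2)$ that does not depend on $s_g$.

Apply these sequences for all 24 permutations. Let $\yy_j$ be $\xx_j$ minus the total offset, so that $\sum_j\yy_j=0$. We have $\sum_g\uu_{g(j)}=0$ and $\sum_g\uu_{g(j)}\uu_{g(k)}^T=32\delta_{jk}-8$. Hence
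\begin{equation}
s_g=s+\frac1{32}\sum_k\yy_k\cdot\uu_{g(k)}
\label{eq:waits}
\end{equation}
solves $\sum_gs_g\uu_{g(j)}=\yy_j$ for every $s$. Choose $s$ to give the prescribed duration; then all $s_g\ge1$. The constant signs have product one, and are removed by detunings during the flight with $g=1$. Rescaling $\eps$ completes the proof. $\square$

The trivial shift $\xx_j=0$ lets us pad a waveform to any sufficiently longer duration.

\subsection{Smooth Gates}

The next lemma is an auxiliary, quantitative form of ensemble controllability. Its proof combines Fourier pulse design~\cite{Pauly} with iterated commutator corrections~\cite{Brown}.

\emph{Lemma 2.} For traceless Hermitian $F\in\GG(\Lambda)$, the gate $e^{-iF}$ can be realized within $\eps$ on $|\pp|\le3$, in any prescribed time exceeding $C\Lambda^8\ln^{13}(1/\eps)$.

\emph{Proof.} For functions on the ball $|\pp|\le3$, define
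\begin{equation}
|F|_*=\inf\sum_{\xx\in\mathbb Z^3}\|F_\xx\|\,w_\xx,\qquad
w_\xx=e^{(|\xx|/\Lambda)^{1/3}}.
\end{equation}
The infimum is over series $\sum_\xx F_\xx e^{i\xx\cdot\pp}$ that equal $F$ on the ball. Since $w_{\xx+\yy}\le w_\xx w_\yy$, this is a Banach algebra norm, and it dominates the supremum norm.

Integration by parts bounds the Fourier coefficients of $F\in\GG(\Lambda)$ by $C\exp(-c\sqrt{|\xx|/\Lambda})$. Thus $|F|_*\le C\Lambda^3$. A fixed function analytic near the ball has norm $O(1)$, as is seen by cutting it off inside $|\pp|<\pi$. We first treat shifts as exact and measure errors in this norm.

Apply $M=z\ket{j}\bra{k}+\mathrm{H.c.}$, with $|z|\le1$, for a time $1/2$. Undo the free flight by a shift, and conjugate the result by a second shift. We obtain the elementary gate
\begin{equation}
1-i\left(z\varphi\,e^{i\xx\cdot\pp}\ket{j}\bra{k}+\mathrm{H.c.}\right)+O(|z|^2w_\xx),
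\end{equation}
where $\varphi=\int_0^{1/2}e^{it\Delta}dt$. Only one factor $w_\xx$ appears in the remainder, because the conjugation just multiplies two matrix entries by $e^{\pm i\xx\cdot\pp}$. The function $\varphi$ has no zero for $|\Delta|<4\pi$, so $|1/\varphi|_*\le C$.

Suppose that $F$ has zero diagonal and $|F|_*\le s$, with $s$ small. Expand each $F_{jk}/\varphi$, $j<k$, as $\sum_\xx z_\xx e^{i\xx\cdot\pp}$ with $\sum|z_\xx|w_\xx\le Cs$. The product of the corresponding elementary gates converges to $e^{-iF}+O(s^2)$. Using $F/n$ and repeating $n$ times reduces the error to $O(s^2/n)$.

A traceless diagonal function of norm at most $s$ is a sum of three terms $fZ$ with $|f|_*\le s$. Here $X,Y,Z$ denote Pauli matrices on a pair of levels. With $A=\sqrt s\,X$ and $B=fY/(2\sqrt s)$,
\begin{equation}
e^{-iA}e^{-iB}e^{iA}e^{iB}=1-ifZ+O(s^{3/2}).
\end{equation}
The preceding step realizes each factor within $O(s/n)$.

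For any $|F|_*\le s$, we thus have a product $Q=e^{-iF}+O(s/n+s^{3/2})$. Fix a large $n$ and then a small $s_0$. For $s\le s_0$ we get $e^{-iF}=Qe^{-iF'}$, where $F'$ is traceless and Hermitian and $|F'|_*\le s/2$. Iteration expresses $e^{-iF}$ as an infinite product. In round $r$ the coefficients obey $\sum|z|w_\xx\le C2^{-r/2}$, and each $\xx$ occurs a bounded number of times.

To truncate at accuracy $\delta$, put $\lambda=\ln(1/\delta)$. Keep $\lceil2\lambda\rceil$ rounds and only the gates with $|\xx|\le\Lambda\lambda^3$. By unitarity, this changes the product by $O(\delta)$ in the supremum norm. There remain $O(\Lambda^3\lambda^{10})$ gates. By Lemma 1, each takes a time $O(\Lambda\lambda^3)$ when its shifts have accuracy $\delta/(\Lambda^3\lambda^{10})$.

Finally, split a general $F\in\GG(\Lambda)$ into $O(\Lambda^3)$ equal parts of norm at most $s_0$, and take $\delta=c\eps/\Lambda^3$. The total time is $O(\Lambda^7\lambda^{13})$, which is within the stated bound. Padding gives the prescribed duration. $\square$

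\subsection{Repeated Waveforms}

We next record the perturbation theory behind Eq.~(\ref{eq:fix}).

\emph{Lemma 3.} Let $U$ and $U_0$ be analytic on an open set of complex momenta and lie in $SU(4)$ at its real points. Suppose that $U_0=\sum_\alpha\lambda_\alpha\Pi_\alpha$, where the spectral projectors $\Pi_\alpha$ and the numbers $\lambda_\alpha^{\pm1}$ are analytic and $O(1)$. Suppose also that the $\lambda_\alpha$ are separated by at least $\gamma$, and that $\|U-U_0\|\le c\gamma$. Then
\begin{equation}
U=e^{-iG}\,U_0\,e^{-iD}\,e^{iG}.
\end{equation}
The matrices $G$ and $D$ are analytic, traceless, and Hermitian at real points. They are bounded pointwise by $C\|U-U_0\|/\gamma$. The matrix $D$ commutes with every $\Pi_\alpha$, so Eq.~(\ref{eq:fix}) holds for all $L$.

\emph{Proof.} Integrate the resolvent of $U$ around $|z-\lambda_\alpha|=\gamma/3$. This gives spectral projectors $\Pi'_\alpha=\Pi_\alpha+O(\|U-U_0\|/\gamma)$. Define
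\begin{equation}
S=\Big(\sum_\alpha\Pi'_\alpha\Pi_\alpha\Big)\Big(\sum_\alpha\Pi_\alpha\Pi'_\alpha\Pi_\alpha\Big)^{-1/2}.
\end{equation}
Then $S\Pi_\alpha=\Pi'_\alpha S$, and $S$ is unitary at real points. Let $G$ be the traceless part of $i\ln S$, and let $D=i\ln(U_0^{-1}S^{-1}US)$. All roots and logarithms are power series about the identity, which gives analyticity and the bounds. The trace of $D$ vanishes because $\det U=\det U_0=1$. $\square$

\subsection{Large Phases}

Repeating Lemma 2 would realize $e^{-iaF}$ in a time of order $a\ln^{13}(a/\eps)$. For diagonal $F$, we can remove the logarithm from the leading term.

\emph{Lemma 4.} Let $F\in\GG(\Lambda)$ be traceless, Hermitian, and diagonal in a basis independent of $\pp$. For $a\ge0$, the gate $e^{-iaF}$ can be realized within $\eps$ on $|\pp|\le1$ in a time at most
\begin{equation}
C\left[\Lambda^9a+(\Lambda^{90}+\sqrt a)\ln^{13}(1/\eps)\right].
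\label{eq:linear}
\end{equation}

\emph{Proof.} We may assume that $\Lambda$ exceeds a large absolute constant. Start from $(F_0,\Lambda_0,a_0)=(F,\Lambda,a)$ and set
\begin{equation}
\Lambda_{n+1}=\Lambda_n^{10},\qquad a_{n+1}=a_n\Lambda_n^{-1800}.
\end{equation}
While $a_n>1$, we reduce $e^{-ia_nF_n}$ to a gate $e^{-ia_{n+1}F_{n+1}}$ with diagonal $F_{n+1}\in\GG(\Lambda_{n+1})$.

In the given basis, let $\Theta=(\pi/16)\,\mathrm{diag}(3,1,-1,-3)$. Fix a small $c_0$ and a multiple $L$ of 32 with $a_n/c_0\le L\le Ca_n$. Then $e^{-iL\Theta}=1$. Put $f=a_nF_n/L$. Lemma 2, with $\Theta$ cut off outside $|\pp|\le2$, gives a waveform of duration $\Lambda_n^9$ such that
\begin{equation}
\|U-e^{-i(\Theta+f)}\|\le\Lambda_n^{-4000}\qquad(|\pp|\le2).
\label{eq:unit}
\end{equation}
By (F1), $\|U-e^{-i\Theta}\|\le Cc_0$ within a complex distance $c_0\Lambda_n^{-9}$ of the unit ball. Lemma 3, with $U_0=e^{-i\Theta}$, gives small $G$ and $D$ there, and $D$ is diagonal.

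At real points, comparison of eigenvalues in Eq.~(\ref{eq:unit}) shows that $\|f-D\|\le C\Lambda_n^{-4000}$. With the cutoff of (F2), fact (F3) gives
\begin{equation}
\chi\,(f-D)\in C\Lambda_n^{-2000}\,\GG(C\Lambda_n^9).
\end{equation}
We may therefore define $F_{n+1}\in\GG(\Lambda_{n+1})$ by $a_{n+1}F_{n+1}=L\chi\,(f-D)$. Also $\chi G\in\GG(\Lambda_{n+1})$. On the unit ball we have the exact identity
\begin{equation}
e^{-ia_nF_n}=e^{-ia_{n+1}F_{n+1}}\,e^{i\chi G}\,U^L\,e^{-i\chi G}.
\end{equation}

Stop at the first index $J$ with $a_J\le1$. The factors $U^L$ are propagators of actual waveforms and introduce no error. Together they last at most $C\sum_na_n\Lambda_n^9\le Ca\Lambda^9$.

Realize the other $2J+1$ factors by Lemma 2, each within $\eps/(2J+1)$. Since $J=O(\ln\ln\Lambda_J)$, this takes at most $C\Lambda_J^9\ln^{13}(1/\eps)$. If $J\le1$, then $\Lambda_J^9\le\Lambda^{90}$. If $J\ge2$, then $1<a_{J-1}\le a\Lambda_{J-2}^{-1800}=a\Lambda_J^{-18}$, so $\Lambda_J^9\le\sqrt a$. $\square$

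\section{Supplemental Materials: The Weyl Propagator}

\subsection{Cancellation at the Dirac Point}

\emph{Lemma 5.} For every integer $k\ge2$ and every $v'<v_0$, there is a waveform of finite amplitude and some duration $T_*$ whose propagator is $-i\beta V_{\ell_*}+O(|\pp|^k)$, with $\ell_*\ge v'T_*$.

\emph{Proof.} The Taylor polynomials of degree below $k$ of analytic $SU(4)$-valued functions form a connected, finite-dimensional Lie group. Those produced by piecewise constant waveforms, of any amplitude, form a semigroup $\Sigma$. We first show that $\Sigma$ is the whole group.

The Lie algebra generated by the drift and the constant matrices contains all permuted drifts. By Eq.~(\ref{eq:waits}), it contains the generators of all shifts. Conjugation gives every linear $su(4)$-valued function, and commutators give all higher monomials. The accessibility theorem~\cite{Krener} states that a control system whose vector fields span the tangent space under Lie brackets has a reachable set with nonempty interior. Thus $\Sigma$ contains a nonempty open set $\mathcal O$.

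Short, strong pulses show that the closure of $\Sigma$ contains all constant gates. It then contains all permuted free flights, and hence all shifts. Constant gates and shifts are closed under inversion and generate the group, so $\Sigma$ is dense. For any group element $g$, the open set $g\mathcal O^{-1}$ meets $\Sigma$. Therefore $g\in\Sigma$.

We now control the duration. Applying $M=-\beta$ for a time $2\pi$ gives $V_{2\pi v_0}+O(|\pp|^2)$, for which the ratio of $\ell$ to the duration is $v_0$. Suppose that a waveform has
\begin{equation}
U=V_\ell\,(1+E)+O(|\pp|^{j+1}),
\end{equation}
where $E$ is $su(4)$-valued and homogeneous of degree $j$, with $2\le j<k$. Then $U^L=V_{L\ell}(1+LE)+O(|\pp|^{j+1})$.

Choose a fixed waveform with propagator $e^{-E}+O(|\pp|^{j+1})$. Slowing a waveform by $M(t)\to M(t/s)/s$ replaces $\pp$ by $s\pp$ in its propagator. With $s=L^{1/j}$, the fixed waveform cancels $LE$ in a time $O(L^{1/j})$. For large $L$, we gain one order while lowering the ratio of $\ell$ to the duration by an arbitrarily small amount.

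Repeat this step until the error is $O(|\pp|^k)$. Finally, repeat the result many times and append one waveform with propagator $-i\beta+O(|\pp|^k)$. $\square$

\subsection{Proof of Result 1}

Fix $v<v'<v_0$ and $k=400$. Speed up the waveform of Lemma 5 by a large factor $\mu$, and call its propagator $U$. Its duration is $T_*/\mu$ and its amplitude is $O(\mu)$. The constants below depend on neither $\mu$ nor $T$.

Let $U_0=-i\beta V_{\ell_*/\mu}$. Consider the complex ball of radius $r/10$ about a real momentum of length $0<r\le1$. There the four projectors $(1\pm\beta)(1\pm\sig\cdot\hat\pp)/4$, with $\hat\pp=\pp/\sqrt{\pp\cdot\pp}$, are analytic and bounded. The four eigenvalues of $U_0$ are separated by $cr/\mu$, whereas $\|U-U_0\|\le C(r/\mu)^k$. For large $\mu$, Lemma 3 gives
\begin{equation}
\|G\|,\ \|D\|\le C(r/\mu)^{k-1}.
\label{eq:GD}
\end{equation}
The formulas in its proof define the same $G$ and $D$ on overlapping balls.

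Put $r_T=T^{-1/180}$. Cover the shell $r_T\le|\pp|\le1$ by balls with centers $\pp_i$ in the shell and radii $r_i/80$, where $r_i=|\pp_i|$. A bounded number of balls suffices for each factor of two in radius, so there are $O(\ln T)$ in all. Take cutoffs $\psi_i$ that equal one on these balls and are supported in the doubled balls. Set
\begin{equation}
\chi_i=\psi_i\prod_{j<i}(1-\psi_j)\in\GG(C/r_i).
\end{equation}
The sum $\chi=\sum_i\chi_i$ lies in $[0,1]$ and equals one on the shell.

Let $L$ be the largest multiple of four with $L\ell_*/\mu\le vT$, and let $\ell'=vT-L\ell_*/\mu$. We realize the product
\begin{equation}
V_{\ell'}\Big(\prod_ie^{iL\chi_iD}\Big)\,e^{i\chi G}\,U^L\,e^{-i\chi G}.
\label{eq:full}
\end{equation}
By Eq.~(\ref{eq:fix}), it equals $V_{vT}$ on the shell. For $|\pp|<r_T$, Eq.~(\ref{eq:GD}) shows that it differs from $V_{vT}$ by at most $CTr_T^{k-1}=o(1/T)$.

To apply Lemma 4, define near $\pp_i$ the bounded analytic matrix
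\begin{equation}
W_i=\frac i2\ln\left[(\sig\cdot\hat\pp)(\sig\cdot\hat\pp_i)\right].
\end{equation}
It satisfies $e^{-iW_i}(\sig\cdot\hat\pp_i)e^{iW_i}=\sig\cdot\hat\pp$. Hence $D_i=e^{iW_i}De^{-iW_i}$ is diagonal in the fixed eigenbasis of $\beta$ and $\sig\cdot\hat\pp_i$. Multiply $W_i$ by a cutoff that equals one on the support of $\chi_i$. Then
\begin{equation}
e^{iL\chi_iD}=e^{-iW_i}\,e^{iL\chi_iD_i}\,e^{iW_i}.
\end{equation}

Realize the middle factor by Lemma 4, with $\Lambda=C/r_i$ and $a=CT\mu^{2-k}r_i^{k-1}$. Realize $e^{\pm iW_i}$, $e^{\pm i\chi G}$ and $V_{\ell'}$ by Lemma 2, with $\Lambda\le C/r_T$. Use $\eps=T^{-2}$ each time. The total error is then $o(1/T)$.

The factor $U^L$ lasts at most $vT/v'$. The sum $\sum_ir_i^{k-10}$ is bounded, and $r_T^{-90}=\sqrt T$. By Eq.~(\ref{eq:linear}), the whole sequence lasts at most
\begin{equation}
\left(\frac{v}{v'}+C\mu^{2-k}\right)T+C\sqrt T\,\ln^{14}T.
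\end{equation}
Fix $\mu$ so that the bracket is less than one. For large $T$, we can pad the sequence to duration exactly $T$, with a further error $T^{-2}$. Its amplitude is at most $\max(\Omega_1,C\mu)$, independently of $T$. Restoring units gives Eq.~(\ref{eq:R1}). $\square$

\section{Supplemental Materials: Evolution for All Time}

Here we prove Result 2. Constants may depend on $v$, $t_0$ and the radius $r_*=mv\le1$. A \emph{block} is a waveform of some duration $T$ together with a target $V_\ell$. Its \emph{lead} is $\ell-vT$. Bursts take time without advancing $\ell$. We therefore need two families: blocks $\mathsf B_n$ of zero lead, and faster blocks $\mathsf A_n$ that make up the lost time.

\subsection{Initial Blocks}

The block $\mathsf A_0$ applies the static coupling $M=-\omega\beta$ for a time $t_0$. The block $\mathsf B_0$ applies $M=-\omega'\beta$ for a time $t_0v/v_0$, and then $M=\omega''(\sigma_x+2\tau_y)$ for the rest of $t_0$. For large $\Omega$, we can choose each frequency in $[\Omega/6,\Omega/3]$ so that its product with the corresponding duration is a multiple of $2\pi$.

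In the frame rotating with $M$, integration by parts shows that the oscillating part of the drift contributes $O(1/\Omega)$. The constant part is $v_0\beta\sig\cdot\pp$ when $M\propto\beta$. It vanishes when $M\propto\sigma_x+2\tau_y$, whose nondegenerate eigenstates all have $\langle\sigma_a\tau_a\rangle=0$. Thus $\mathsf A_0$ and $\mathsf B_0$ realize $V_{v_0t_0}$ and $V_{vt_0}$ within $C/\Omega$ on $|\pp|\le2$.

\subsection{Induction}

Take a large integer $X_0$, set $X_{n+1}=X_n^{30}$, and fix $\Omega=CX_0^{60}\ge\Omega_1$ once and for all. Writing $X=X_n$, we construct blocks $\mathsf A_n$, $\mathsf B_n$ and sets $R_n\subset[0,2]$ with three properties.

(i) Both blocks have $t_0\le T\le X$ and $\ell\le v_0T$. The lead of $\mathsf B_n$ is zero, and the lead $d$ of $\mathsf A_n$ is at least $(v_0-v)t_0$.

(ii) Both are within $X^{-60}$ of their targets for $|\pp|\in R_n$. The set $R_n$ is a union of at most $X$ closed intervals.

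(iii) Both have $|\sin\ell r_*|\ge c2^{-n}$, and $R_n$ contains the interval $|r-r_*|\le2X^{-3}$.

These properties hold for $n=0$ with $R_0=[0,2]$, since there $0<\ell r_*\le1$.

Given level $n$, let $R_{n+1}$ consist of the radii $r$ such that $[r-X^{-3},r+X^{-3}]\subset R_n$ and $|\sin\ell r|\ge1/X$ for both blocks. This removes a set of measure at most $C/X$ and leaves at most $CX$ intervals. For $|r-r_*|\le X^{-3}$, we have $|\sin\ell r|\ge c2^{-n}-X^{-2}\ge1/X$. This whole interval is therefore retained.

Take either block, and consider complex momenta within $X^{-3}$ of the shells $|\pp|\in R_{n+1}$. These shells have radii at least $X^{-2}$, so the projectors $(1\pm\beta\sig\cdot\hat\pp)/2$ are analytic and bounded there. The two eigenvalues of $V_\ell$ differ by at least $1/X$. By (ii) and (F1), $\|U-V_\ell\|\le CX^{-2}$, so Lemma 3 applies.

At real points, the lemma gives $\|G\|,\|D\|\le CX^{-59}$. After multiplying by a cutoff, (F2) and (F3) yield
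\begin{equation}
G,\ D\in CX^{-29}\,\GG(CX^3).
\label{eq:small}
\end{equation}
In particular, $LD\in\GG(CX^3)$ whenever $L\le2X^{27}$.

A \emph{corrected run} consists of an opening burst $e^{-iG}$, then $L$ copies of the block, then a closing burst $e^{iLD}e^{iG}$. By Lemma 2, each burst can be given any duration $b\ge X^{25}$ and accuracy $X_{n+1}^{-60}/6$. Equation~(\ref{eq:fix}) is exact, so the run is within $X_{n+1}^{-60}/3$ of $V_{L\ell}$ for $|\pp|\in R_{n+1}$. Its lead is $L$ times the lead of the block, minus $2vb$.

Choose
\begin{equation}
L'=\left\lceil 3vX^{25}/d\right\rceil,\qquad b=\frac{L'd}{3v}.
\end{equation}
Then $L'\le CX^{25}$ and $X^{25}\le b\le2X^{25}$. We use this $b$ for all bursts at this level. Let $\mathsf C_n$ be the corrected run of $L'$ copies of $\mathsf A_n$. Its lead is $vb$, and it lasts at most $CX^{26}$.

The block $\mathsf B_{n+1}$ consists of $\mathsf C_n$, then a corrected run of $L_n$ copies of $\mathsf B_n$, then $\mathsf C_n$ again. Its lead is $vb-2vb+vb=0$. The block $\mathsf A_{n+1}$ is a corrected run of $L''$ copies of $\mathsf A_n$, with lead $(L''-2L'/3)d$.

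We choose each of $L_n$ and $L''$ from $\{X^{27},X^{27}+1\}$. The lead of $\mathsf A_{n+1}$ is then at least $d$, and both durations are below $X_{n+1}$. Since $|\sin\phi|+|\sin(\phi+\theta)|\ge|\sin\theta|$, one of the two choices preserves (iii) in each case. This establishes (i)--(iii) at level $n+1$.

\subsection{The Infinite Waveform}

Apply $L_0$ copies of $\mathsf B_0$, then $L_1$ copies of $\mathsf B_1$, and so on. The amplitude never exceeds $\Omega$. The closed set $R=[0,1]\cap\bigcap_nR_n$ contains $r_*$ and has measure at least $1-C/X_0$. The sampling intervals are all the copies of $\mathsf B_0$, including those nested inside larger blocks.

In each copy of $\mathsf B_{n+1}$, a time of at most $CX_n^{26}$ lies outside its copies of $\mathsf B_n$. The copies of $\mathsf B_{n+1}$ do not overlap. Each lasts at least $t_0X_n^{27}$, and none starts before time $t_0X_n^{27}$. Hence at most $t/(t_0X_n^{27})$ of them start before any time $t$. The fraction of $[0,t]$ outside the sampling intervals is therefore at most $\sum_nC/X_n\le C/X_0$.

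Now consider the history up to a sampling time $t$. For each $n$, it comprises at most $2L_n$ complete copies of $\mathsf B_n$ that are not inside a completed larger block. It also comprises at most one $\mathsf C_n$ followed by an opening burst, from an unfinished $\mathsf B_{n+1}$. All these pieces have zero lead, so their targets multiply to $V_{vt}$. By (ii) and Eq.~(\ref{eq:small}), the error for $|\pp|\in R$ is at most
\begin{equation}
\sum_n\left(2L_nX_n^{-60}+CX_n^{-29}\right)\le C/X_0.
\end{equation}
Taking $X_0\ge C/\eta$ proves Result 2. $\square$

\section{Supplemental Materials: Limits}

\subsection{Periodic Waveforms}

For Result 3(a), we adapt Thomas's complex-momentum argument~\cite{Thomas}. Let $M(t)$ have period $T$ and amplitude $\Omega$, and suppose that some quasienergy is constant on $|\pp|=r$. The kinetic energy is constant there too. For some real $E$, the function $\det[U(\pp)-e^{-iET}]$ therefore vanishes on the circle $\pp=r(\sin\phi,\cos\phi,0)$.

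This function is entire in $\phi$, so it also vanishes at $\phi=is$ for every $s>0$. There is thus a nonzero $T$-periodic solution of
\begin{equation}
\Big(i\partial_t+E-\sum_j\pp\cdot\uu_j\ket{j}\bra{j}\Big)\psi=M(t)\psi.
\end{equation}
The operator on the left is diagonal in the basis of levels and time harmonics. Each of its eigenvalues has imaginary part $\pm r\sinh s$. Taking $L^2$ norms gives $r\sinh s\le\Omega$, which fails for large $s$. $\square$

\subsection{Maximal Strength}

For Result 3(b), take $\nn=(1,1,1)/\sqrt3$, so that $\nn\cdot\uu_j\le v_0$ for every $j$. For any waveform of duration $T$ and small $s>0$, the Dyson series gives
\begin{equation}
U(0)^\dagger\,U(s\nn/T)=1-isY+O(s^2),
\end{equation}
uniformly in the waveform. Here $Y$ is a time average of unitary conjugates of $\sum_j\nn\cdot\uu_j\ket{j}\bra{j}$, so $Y\le v_0$.

If the error in Eq.~(\ref{eq:R1}) tends to zero, the left side tends to $e^{-isv\beta\sig\cdot\nn}$. Take the imaginary part of its expectation value in a state with $\beta\sig\cdot\nn=1$. This gives $\sin(sv)\le sv_0+Cs^2$, and letting $s\to0$ yields $v\le v_0$. $\square$

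\end{document}
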